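# Non-approximate amenability of Segal algebras without the Leptin condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaghmandan proved that a proper abstract Segal algebra in the Fourier algebra of an amenable group is never approximately amenable. He proved the same for Segal algebras on compact groups whose dual hypergroup satisfies a Leptin condition. We give a short proof of both results, starting from the definition of approximate amenability. It uses no Leptin condition, no hypergroups and no Gelfand theory. It applies to the Fourier algebra of every locally compact group, and to Segal algebras on every compact group.

## 1. Introduction

A Banach algebra $B$ is *approximately amenable* if every bounded derivation from $B$ into a Banach $B$-bimodule is a pointwise norm limit of a net of inner derivations. This is the definition used in [1]. By [8], it is equivalent to the original one of Ghahramani and Loy [7].

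An *abstract Segal algebra* in a Banach algebra $A$ is a dense left ideal $B$ that is a Banach algebra in its own norm and satisfies, for some constant $C$,
$$
\|x\|_A\le C\|x\|_B,\qquad \|xy\|_B\le C\|x\|_A\|y\|_B\qquad(x,y\in B).
$$
It is *proper* if $B\ne A$. Every Segal algebra on a locally compact group $G$ is an abstract Segal algebra in $L^1(G)$.

**Theorem 1.** *Let $A$ be either*

*(a) the Fourier algebra $A(G)$ of a locally compact group $G$, or*

*(b) the group algebra $L^1(G)$ of a locally compact abelian group or a compact group $G$.*

*Then no proper abstract Segal algebra in $A$ is approximately amenable.*

### Previous results

Dales and Loy [5] treated certain Segal algebras on $\mathbb T$ and $\mathbb R$. Choi and Ghahramani [3] treated all proper Segal algebras on $\mathbb T^d$ and $\mathbb R^d$, using the following criterion [3, Lemma 2.4 and Theorem 2.5]:

> A Banach algebra is not approximately amenable if it contains an unbounded but multiplier-bounded sequence $(E_n)$ with $E_nE_{n+1}=E_n=E_{n+1}E_n$.

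They remarked that, for other groups, the difficulty would lie in finding analogues of the de la Vallée Poussin kernels to serve as the $E_n$.

Alaghmandan [1] constructed such kernels. He proved (a) for amenable $G$ using the Leptin condition, and deduced the abelian case of (b). He also treated Segal algebras on compact groups whose dual satisfies a hypergroup Leptin condition.

The simplest previous treatment I know is his sequel [2], which covers Segal algebras on all SIN groups, and so on all compact groups. It builds the kernels from a bounded approximate identity in a regular Tauberian algebra, proves that they are unbounded in the Segal norm, and applies the same criterion. Its application to $L^1(G)$ uses theorems of Kotzmann–Rindler [9] and Liukkonen–Mosak [10]. Applying it to $A(G)$ requires Leptin's theorem that $A(G)$ has a bounded approximate identity when $G$ is amenable.

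### What is new

We show that no bounded kernels are needed. For an element $x$ of a Banach algebra $B$, write
$$
|x|=\sup\{\max(\|xy\|,\|yx\|): y\in B,\ \|y\|\le1\}
$$
for its multiplier seminorm. An algebra $R$ *has local units* if, for every finite $S\subset R$, there is $e\in R$ with $ex=xe=x$ for all $x\in S$. No bound on $e$ is required.

**Theorem 2.** *Let $B$ be an approximately amenable Banach algebra, and let $R\subset B$ be a subalgebra, not necessarily closed, with local units. Then there is a constant $L$ such that $\|x\|\le L|x|$ for all $x\in R$.*

Theorem 2 contains the criterion quoted above: take $R$ to be the algebra generated by the $E_n$. Its proof takes about a page, and it replaces both the proof of that criterion and the construction of the kernels. Theorem 1(a) follows by taking for $R$ the compactly supported functions in $A(G)$. To my knowledge, Theorem 2 and the non-amenable case of Theorem 1(a) are new.

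Two devices in the proof come from Choi and Ghahramani [3], who build on [4]: splitting a series into odd and even parts, and telescoping a sequence of norm ratios. Their argument isolates each *term* of the series with a local unit. That unit can only be chosen after the term, so its multiplier norm must be bounded in advance. We isolate *tails* instead. A tail is obtained by deleting earlier terms, so the cut-off is known before the terms of the tail are chosen. Its norm, however large, can be absorbed into that choice.

## 2. Proof of Theorem 2

Let $B^\#=B\oplus_1\mathbb C1$ be the unitization. The projective tensor product $B\hat\otimes B$ is a $B^\#$-bimodule, with $p(y\otimes z)q=py\otimes zq$. Directly from the definitions, for $x,y\in B$, $p\in B^\#$ and $W\in B\hat\otimes B$,
$$
|x|\le\|x\|,\qquad |pxp|\le\|p\|^2|x|,\qquad \|xW\|,\|Wx\|\le|x|\,\|W\|,\qquad \|x\otimes y\|=\|x\|\,\|y\|.
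$$

Suppose the conclusion fails. Then there are $y_m\in R$ with $\|y_m\|=1$ and $|y_m|\to0$. For fixed $e\in R$ and $p=1-e$, we have $|py_mp|\to0$ and
$$
\|y_m-py_mp\|=\|ey_m+py_me\|\to0.
$$
So the subspace $pRp$ of $R$ also contains unit vectors of arbitrarily small multiplier seminorm.

**Step 1. Two elements with product zero.** Put $e_0=x_0=0$ and $p_0=1$. For $n=1,2,\dots$, first choose a local unit $e_n\in R$ for $\{e_k,x_k:k<n\}$, and set
$$
p_n=1-e_n,\qquad N_n=\max_{0\le k\le n}\|p_k\|\ge 1.
$$
Then choose $x_n\in p_nRp_n$ with
$$
\|x_n\|=2^{-n},\qquad |x_n|\le 8^{-n}/N_n .
$$
For $k<n$ we have $p_nx_k=x_kp_n=0$ and $p_kp_n=p_np_k=p_n$. Hence $x_kx_n=x_nx_k=0$ and $p_kx_n=x_np_k=x_n$.

Define
$$
t_n=x_n+x_{n+2}+x_{n+4}+\cdots\quad(n\ge1),\qquad a=t_1,\qquad b=t_2 .
$$
The relations above give
$$
ab=0,\qquad p_{i-1}a=t_i\quad(i\text{ odd}),\qquad bp_{j-1}=t_j\quad(j\text{ even}).\tag{1}
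$$
Since $(N_n)$ is nondecreasing, summing geometric series gives
$$
\|t_n\|\ge2^{-n-1},\qquad N_n\bigl(|t_n|+|t_{n+1}|\bigr)\le2\cdot8^{-n}.\tag{2}
$$

**Step 2. Approximate amenability at $a$ and $b$.** The map $D(z)=z\otimes1-1\otimes z$ is a bounded derivation from $B$ into the closed sub-bimodule
$$
X=(B\otimes1)\oplus_1(1\otimes B)\oplus_1(B\hat\otimes B)
$$
of $B^\#\hat\otimes B^\#$. For $\xi=u\otimes1+1\otimes v-F\in X$, we have
$$
D(z)-(z\xi-\xi z)=(z-zu)\otimes1-1\otimes(z-vz)+\Delta(z),
$$
where $\Delta(z)=zF-Fz+u\otimes z-z\otimes v\in B\hat\otimes B$.

Fix $0<\varepsilon<1/20$. Since $D$ is approximately inner, we can choose $\xi$ so that
$$
\|a-au\|<\varepsilon,\qquad\|\Delta(a)\|<\varepsilon,\qquad\|\Delta(b)\|<\varepsilon .
$$
Because $ab=0$, the terms containing $F$ cancel in $a\Delta(b)+\Delta(a)b$, leaving
$$
au\otimes b-a\otimes vb=a\Delta(b)+\Delta(a)b.\tag{3}
$$

**Step 3. Telescoping.** Put
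$$
\alpha_i=\frac{\|t_iu\|}{\|t_i\|}\quad(i\text{ odd}),\qquad
\alpha_j=\frac{\|vt_j\|}{\|t_j\|}\quad(j\text{ even}).
$$
By (2),
$$
\alpha_1\ge1-\frac{\varepsilon}{\|a\|}\ge1-4\varepsilon,
\qquad
\alpha_n\le\max(\|u\|,\|v\|)\frac{|t_n|}{\|t_n\|}\to0 .
$$

Given $n\ge1$, write $\{n,n+1\}=\{i,j\}$ with $i$ odd and $j$ even. Multiply (3) by $p_{i-1}$ on the left and by $p_{j-1}$ on the right. By (1),
$$
t_iu\otimes t_j-t_i\otimes vt_j=t_i\,\Delta(b)\,p_{j-1}+p_{i-1}\,\Delta(a)\,t_j .
$$
The two tensors on the left have norms $\alpha_i\|t_i\|\|t_j\|$ and $\alpha_j\|t_i\|\|t_j\|$. Since $i-1\le n$ and $j-1\le n$, the right side has norm at most $\varepsilon N_n(|t_i|+|t_j|)$. So (2) gives
$$
|\alpha_n-\alpha_{n+1}|\le\frac{2\cdot8^{-n}\,\varepsilon}{2^{-n-1}\,2^{-n-2}}=16\cdot2^{-n}\varepsilon .
$$
Therefore
$$
1-4\varepsilon\le\alpha_1=\sum_{n\ge1}(\alpha_n-\alpha_{n+1})\le16\varepsilon,
$$
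which contradicts $\varepsilon<1/20$. $\qquad\blacksquare$

## 3. Proof of Theorem 1

Let $B$ be an approximately amenable abstract Segal algebra in $A$. We must show that $B=A$. It suffices to find a subspace $T\subset B$, dense in $A$, on which
$$
\|f\|_B\le \mathrm{const}\cdot\|f\|_A .\tag{4}
$$
Indeed, every element of $A$ is the limit of a sequence in $T$. By (4), that sequence also converges in $B$, and the two limits agree.

**Claim.** *If $R$ is a subalgebra of the centre of $A$ and has local units, then $R\subset B$ and (4) holds on $R$.*

The inclusion is a standard Neumann series argument (compare [1, Lemma 5.1]). Given $x\in R$, choose $e\in R$ with $ex=x$, and $c\in B$ with $\|e-c\|_A<1$. Then $1-e+c$ is invertible in $A^\#$ and $(1-e+c)x=xc$. Hence $x=(1-e+c)^{-1}xc\in B$. Since $x$ is central, its multiplier seminorm in $B$ satisfies $|x|\le C\|x\|_A$. Theorem 2 now gives (4) on $R$, which proves the claim.

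**Fourier algebras.** Let $\lambda$ be a left Haar measure on $G$. Recall from [6] that the commutative Banach algebra $A(G)$ consists of the functions
$$
s\mapsto\int_G g(s^{-1}t)\overline{h(t)}\,d\lambda(t)\qquad(g,h\in L^2(G)),
$$
and that this function has norm at most $\|g\|_2\|h\|_2$.

Let $R=A(G)\cap C_c(G)$. This subalgebra is dense, because $C_c(G)$ is dense in $L^2(G)$. It also has local units: if $K$ is compact and $V$ is any compact neighbourhood of the identity, then
$$
s\mapsto\lambda(sV\cap KV)/\lambda(V)
$$
lies in $R$ and equals $1$ on $K$. By the claim we may take $T=R$. This proves (a).

**Abelian groups.** The Fourier transform identifies $L^1(G)$ with $A(\widehat G)$, so (a) applies.

**Compact groups.** Let $T$ be the space of trigonometric polynomials, which is dense in $L^1(G)$. Let $R$ be the span of the irreducible characters $\chi_\pi$. The functions $(\dim\pi)\chi_\pi$ are orthogonal central idempotents, and their finite sums are local units for both $R$ and $T$. So the claim applies to $R$, and $T\subset L^1(G)*R\subset B$.

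The space $R$ contains a bounded approximate identity $(k_\gamma)$ of $L^1(G)$. To obtain one, take normalized indicator functions of small conjugation-invariant neighbourhoods of the identity, and approximate them by elements of $R$ using the Peter–Weyl theorem. By the claim, $M=\sup_\gamma\|k_\gamma\|_B$ is finite.

Given $f\in T$, choose $e\in R$ with $f*e=f$. Then $f=f*k_\gamma+(f-f*k_\gamma)*e$, so
$$
\|f\|_B\le CM\|f\|_1+C\|f-f*k_\gamma\|_1\|e\|_B .
$$
The last term tends to $0$. Thus (4) holds on $T$, which completes the proof of (b). $\qquad\blacksquare$

## 4. Two further consequences

The results cited in this section are not used in the proofs above.

**SIN groups.** The argument for compact groups also recovers the theorem of [2]. Let $G$ be a SIN group, that is, one with a base of conjugation-invariant neighbourhoods of the identity. By [10], the centre of $L^1(G)$ is semisimple, regular and Tauberian. Its elements with compactly supported Gelfand transform therefore form a dense subalgebra $R$ of the centre, with local units. As above, $R$ contains a bounded approximate identity of $L^1(G)$. The same proof now works with the dense subspace
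$$
T=\{f\in L^1(G):f*e=f\text{ for some }e\in R\}.
$$
We make no claim about Segal algebras in $L^1(G)$ for arbitrary $G$.

**The Fourier algebra itself.** It was shown in [4] that $A(\mathbb F_2)$ is not approximately amenable. Theorem 2 extends this to all non-amenable groups.

**Corollary 3.** *If $A(G)$ is approximately amenable, then $G$ is amenable.*

*Proof.* Apply Theorem 2 with $B=A(G)$ and $R=A(G)\cap C_c(G)$. By density, $|x|\le\|x\|\le L|x|$ on all of $A(G)$. Losert [11] proved that the norm of $A(G)$ is equivalent to its multiplier norm if and only if $G$ is amenable. $\qquad\blacksquare$

## References

Result numbers in [1] and [3] refer to the preprint versions.

1. M. Alaghmandan, *Approximate amenability of Segal algebras*, J. Aust. Math. Soc. **95** (2013), 20–35; arXiv:1203.4285.
2. M. Alaghmandan, *Approximate amenability of Segal algebras II*, Canad. Math. Bull. **58** (2015), 3–6; arXiv:1404.6854.
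3. Y. Choi and F. Ghahramani, *Approximate amenability of Schatten classes, Lipschitz algebras and second duals of Fourier algebras*, Q. J. Math. **62** (2011), 39–58; arXiv:0906.2253.
4. Y. Choi, F. Ghahramani and Y. Zhang, *Approximate and pseudo-amenability of various classes of Banach algebras*, J. Funct. Anal. **256** (2009), 3158–3191.
5. H. G. Dales and R. J. Loy, *Approximate amenability of semigroup algebras and Segal algebras*, Dissertationes Math. **474** (2010).
6. P. Eymard, *L'algèbre de Fourier d'un groupe localement compact*, Bull. Soc. Math. France **92** (1964), 181–236.
7. F. Ghahramani and R. J. Loy, *Generalized notions of amenability*, J. Funct. Anal. **208** (2004), 229–260.
8. F. Ghahramani, R. J. Loy and Y. Zhang, *Generalized notions of amenability, II*, J. Funct. Anal. **254** (2008), 1776–1810.
9. E. Kotzmann and H. Rindler, *Segal algebras on non-abelian groups*, Trans. Amer. Math. Soc. **237** (1978), 271–281.
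10. J. Liukkonen and R. Mosak, *Harmonic analysis and centers of group algebras*, Trans. Amer. Math. Soc. **195** (1974), 147–163.
11. V. Losert, *Properties of the Fourier algebra that are equivalent to amenability*, Proc. Amer. Math. Soc. **92** (1984), 347–354.
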